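# Testing Uncertain Rewards under a Continuous Deadline: Sharp Criteria for the Stopping Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** An observer learns about a two-valued reward from the drift of a Wiener process, and must claim it before a random deadline whose law depends on the reward. Campbell, Gaitsgori, Groenewald and Karatzas solved this problem for $C^2$ survival functions with ordered hazard rates, and conjectured that the stopping boundary is continuous. We solve it for arbitrary continuous survival functions and give necessary and sufficient conditions for continuity of the boundary. For ordered hazards, continuity is equivalent to an explicit integral test, and smooth fit is equivalent to a Brownian upper-function test. The conjecture follows. We also prove uniqueness for the boundary's integral equation, and show that for differentiable data the boundary is exactly half a derivative less regular than the survival functions.

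## 1. Introduction

Consider an observer who is offered a reward $R$ that has one of two known values, $R_0<0<R_1$. The observer sees only
$$X(t)=Rt+W(t),\qquad 0\le t<\infty,$$
where $W$ is a Brownian motion independent of $R$. The offer expires at a random time $\gamma$, whose law may depend on $R$. Accepting at time $\tau$ pays $R\,\mathbf 1_{\{\tau<\gamma\}}$. It is optimal to accept once the posterior probability of $R_1$ reaches a curve $b_T(\cdot)$. How does the law of the deadline determine the regularity of this curve?

The problem descends from Shiryaev's sequential test for a Wiener drift [19] and its finite-horizon version by Gapeev and Peskir [11]. Ekström and Wang [10] treated exponential deadlines. Campbell, Gaitsgori, Groenewald and Karatzas [1] allowed $C^2$ survival functions with bounded derivatives, provided that the hazard rate of the good reward is positive and at least that of the bad reward. Their main theorem gives the free-boundary problem, smooth fit, the optimal stopping time and an integral equation for $b_T$. They proved continuity of $b_T$ under further monotonicity conditions, and suggested in their Section 6 that these conditions can be removed.

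General regularity results for stopping boundaries assume differentiable data. De Angelis [6] proved continuity, De Angelis and Stabile [9] proved Lipschitz continuity, and De Angelis and Lamberton [7] passed from Lipschitz to $C^1$. Campbell and Engelund [3] recently combined the last two methods to obtain $C^1$ non-monotone boundaries, and uniqueness for the integral equation, in a related testing problem with a $C^1$ running cost. Kukuljan [14] and Torres-Latorre [20] studied regular points of the parabolic obstacle problem through boundary Harnack inequalities. Continuity and higher regularity have also been studied for the inverse first-passage problem [4, 5].

We assume only that the survival functions are continuous, so the law of the deadline may be singular. Let $F_t(r)$ be the probability that the good reward disappears by time $t+r$, given that it is still available at time $t$. For ordered hazards, we prove that $b_T$ is continuous and below $1$ **if and only if**
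$$\int_0^h\sqrt{\frac1r\log\frac1{F_t(r)}}\,dr\longrightarrow0\qquad\text{as }h\downarrow0,\text{ locally uniformly in }t.$$
We also characterize continuity without the ordering, decide when smooth fit holds under it, and find the optimal Hölder exponent of the boundary. Under the hypotheses of [1], the boundary has a derivative that is locally Hölder continuous of order $1/2$, and this exponent cannot be improved. The main new tool is a two-sided estimate for the boundary, Lemma 5.1, which involves no derivative of the data.

Section 2 describes the model, and Section 3 rewrites it in terms of the posterior log-odds. Section 4 states the main results and studies the value function. Section 5 studies the boundary and gives examples, and Section 6 lists open questions. The more technical proofs are in the appendix.

## 2. Model

Write $R=R_\theta$ with $\theta\in\{0,1\}$, and fix a horizon $T\in(0,\infty]$. A rule consists of a stopping time $\tau\le T$ of the observation filtration and a decision $d\in\{0,1\}$ that is known at time $\tau$. Suppose that $(\theta,\gamma)$ is independent of $W$, and put $c_i(t)=|R_i|\,\mathbb P(\gamma>t\mid\theta=i)$. By [1, Section 2], the expected payoff is
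$$\mathbb E\big[d\,\big(\theta c_1(\tau)-(1-\theta)c_0(\tau)\big)\big].\tag{2.1}$$
As in [1], we maximize (2.1) for general discount functions $c_0,c_1$. Our only standing assumption is:

**(H)** The functions $c_0,c_1$ are continuous and non-increasing on $[0,T]$, and positive on $[0,T)$.

For $T=\infty$, this includes $c_i(\infty)=\lim_{t\to\infty}c_i(t)$. Some statements also use the hazard ordering:

**(O)** The ratio $c_1/c_0$ is non-increasing on $[0,T)$.

Assumptions (A1)–(A5) of [1] amount to (H) and (O), together with $c_i\in C^2([0,T))$, bounded derivatives $c_i'$, and $c_1'<0$.

The time change $t\mapsto(R_1-R_0)^2t$ preserves all of our conditions, so we take $R_1-R_0=1$. Let $\mu_i=-dc_i$, and define
$$A_t(r)=c_1(t)-c_1(t+r),\qquad F_t(r)=\frac{A_t(r)}{c_1(t)},\qquad \Lambda(t,h)=\int_0^h\sqrt{\frac1r\log\frac1{F_t(r)}}\,dr\in[0,\infty].$$
With the conventions $0/0=0$ and $k/0=\infty$ for $k>0$, put
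$$\rho(t,s)=\frac{c_0(t)-c_0(s)}{c_1(t)-c_1(s)},\qquad \rho^+(t_0)=\limsup_{s\downarrow t_0}\rho(t_0,s),\qquad \rho^*(t_0)=\limsup_{t,s\to t_0,\ t<s}\rho(t,s).$$
Under (O) we have $\rho(t,s)\le c_0(t)/c_1(t)$.

For non-integer $\nu$, we write $C^\nu$ for the usual Hölder class, understood locally on open intervals. The letters $c,C$ denote positive constants that may change from line to line.

## 3. Equivalent Formulations

### 3.1. The posterior probability process

Under $\mathbb P_{t,\pi}$, observation starts at time $t$ with prior probability $\pi$ for $\{\theta=1\}$. The posterior satisfies $d\Pi_s=\Pi_s(1-\Pi_s)\,dB_s$ for a Brownian motion $B$; see [1, Section 3.1]. Set
$$g(t,\pi)=\pi c_1(t)-(1-\pi)c_0(t),\qquad G=g^+,\qquad V_T(t,\pi)=\sup_{t\le\tau\le T}\mathbb E_{t,\pi}[G(\tau,\Pi_\tau)].$$
With $\Gamma(ds)=\Pi_s\,\mu_1(ds)-(1-\Pi_s)\,\mu_0(ds)$, integration by parts gives
$$g(t,\pi)=\mathbb E_{t,\pi}\Big[g(\sigma,\Pi_\sigma)+\int_t^\sigma d\Gamma\Big]\tag{3.1}$$
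for every stopping time $\sigma\in[t,T]$.

### 3.2. The log-odds process

Let $x=\log\frac{\pi}{1-\pi}$ and $Y=\log\frac{\Pi}{1-\Pi}$. Write $\mathbb P^i=\mathbb P^i_{t,x}$ for the law given $\theta=i$. Under $\mathbb P^i$,
$$Y_{t+r}=x+W_r+(i-\tfrac12)r,$$
where $W$ is a Brownian motion. If $\sigma$ is a bounded stopping time and $Z\ge0$ is known at time $\sigma$, Bayes' rule gives
$$\mathbb E^0[e^{Y_\sigma}Z]=e^x\,\mathbb E^1[Z],\qquad \mathbb E_{t,\pi}[(1-\Pi_\sigma)Z]=(1-\pi)\,\mathbb E^0[Z].\tag{3.2}$$
Define
$$U(t,x)=\frac{V_T(t,\pi)}{1-\pi},\qquad w(t,x)=U(t,x)-e^xc_1(t)+c_0(t).$$
Thus $w=(V_T-g)/(1-\pi)$ measures the advantage of waiting.

**Lemma 3.1.** *Assume (H).*

*(a) The function $w$ is continuous, and $0\le w(t,\cdot)\le c_0(t)$. As a function of $e^x$, it is convex with slopes in $[-c_1(t),0]$. There is a lower semicontinuous $\ell:[0,T)\to(-\infty,\infty]$, with $\ell>\log(c_0/c_1)$, such that*
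$$\mathcal C:=\{t<T,\ w>0\}=\{t<T,\ x<\ell(t)\}.$$
*The time $\tau^*=\inf\{s\ge t:Y_s\ge\ell(s)\}\wedge T$ is optimal.*

*(b) For every bounded stopping time $\sigma\in[t,T]$,*
$$w(t,x)\ge\mathbb E^0\big[w(\sigma,Y_\sigma)+c_0(t)-c_0(\sigma)\big]-e^x\,\mathbb E^1\big[c_1(t)-c_1(\sigma)\big],\tag{3.3}$$
*with equality if $\sigma\le\tau^*$.*

*(c) In $\mathcal C$, the function $U$ is smooth and $U_t+\frac12(U_{xx}-U_x)=0$. Put $v=-e^{-x}w_x$ in $\mathcal C$, put $v=0$ elsewhere, and let $p=e^xv$. Then $v(t,\cdot)$ is non-increasing, $0\le v\le c_1(t)$, and $p\le c_0(t)$. For stopping times $t\le\sigma\le\tau^*\wedge S$ with $S<T$,*
$$v(t,x)=\mathbb E^1\big[c_1(t)-c_1(\sigma)+v(\sigma,Y_\sigma)\big].\tag{3.4}$$

The proof is in Appendix A.1. The boundary in the original variable is $b_T=e^\ell/(1+e^\ell)$, with $b_T=1$ where $\ell=\infty$.

If $\ell(t)<\infty$, then (3.3) with $x=\ell(t)$ and $\sigma=t+r<T$ gives
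$$c_0(t)-c_0(t+r)+\mathbb E^0_{t,\ell(t)}[w(t+r,Y_{t+r})]\le e^{\ell(t)}A_t(r).\tag{3.5}$$
The expectation is positive, so
$$A_t(r)>0\qquad\text{and}\qquad\rho(t,t+r)\le e^{\ell(t)}.\tag{3.6}$$

## 4. Analysis of the Optimal Stopping Problem

### 4.1. The Main Results

We assume (H) throughout.

**Theorem 4.1.**

*(i) The first time that $\Pi_s\ge b_T(s)$, capped at $T$, is optimal. The value function is continuous, is smooth where $0<\pi<b_T(t)$, and satisfies*
$$\begin{cases}\partial_tV_T+\frac12\pi^2(1-\pi)^2\,\partial_{\pi\pi}V_T=0,&0<\pi<b_T(t),\\ V_T=G,&\pi\ge b_T(t),\ \text{or }\pi=0,\ \text{or }t=T.\end{cases}$$

*(ii) For $t<T$,*
$$V_T(t,\pi)=\mathbb E_{t,\pi}\Big[G(T,\Pi_T)+\int_t^T\mathbf 1_{\{\Pi_s\ge b_T(s)\}}\,\Gamma(ds)\Big].\tag{4.1}$$
*In particular, $b=b_T$ solves*
$$g(t,b(t))=\mathbb E_{t,b(t)}\Big[G(T,\Pi_T)+\int_t^T\mathbf 1_{\{\Pi_s\ge b(s)\}}\,\Gamma(ds)\Big],\qquad0\le t<T.\tag{4.2}$$

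*(iii) If $b_T$ is continuous and below $1$, it is the only continuous solution $b:[0,T)\to(0,1)$ of (4.2) such that $g(t,b(t))\ge0$ and $(1-b)\,d\mu_0\le b\,d\mu_1$. Under (O), the last condition follows from the one before it.*

Where $b_T(t)=1$, the boundary is continuous by lower semicontinuity, and $V_T(t,\cdot)$ is smooth on $(0,1)$. The next theorem treats all other times.

**Theorem 4.2.** *Fix $t_0\in[0,T)$.*

*(i) We have $b_T(t_0)<1$ if and only if $\rho^+(t_0)<\infty$ and $\Lambda(t_0,h)<\infty$ for small $h$.*

*(ii) Suppose that $b_T(t_0)<1$. Then $b_T$ is continuous at $t_0$ if and only if*
$$\lim_{t\to t_0,\ h\downarrow0}\Lambda(t,h)=0\tag{4.3}$$
*and $\rho^*(t_0)\le e^{\ell(t_0)}$. Whenever (4.3) holds,*
$$\limsup_{t\to t_0}\ell(t)=\max\{\ell(t_0),\log\rho^*(t_0)\}.\tag{4.4}$$

*(iii) Suppose that $b_T(t_0)<1$. Smooth fit holds at $t_0$, meaning that $V_T(t_0,\cdot)\in C^1((0,1))$, provided that*
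$$\limsup_{r\downarrow0}\frac{W_r}{c_1(t_0)-c_1(t_0+r)}=\infty\quad\text{a.s.}\tag{4.5}$$
*If $\rho^+(t_0)<e^{\ell(t_0)}$, and in particular under (O), condition (4.5) is also necessary.*

**Theorem 4.3.** *Let $I\subset(0,T)$ be an open interval on which $c_0,c_1$ are $C^1$ and $c_1'<0$.*

*(i) Let $c_0,c_1\in C^\nu(I)$, where $\nu\ge1$ and $\nu-\frac12\notin\mathbb N$. If $\nu<\frac32$, assume also (O). Then $b_T\in C^{\nu-1/2}(I)$.*

*(ii) Conversely, let $\nu>1$ and $2\nu\notin\mathbb N$. If $c_1\in C^\nu(I)$ and $b_T\in C^{\nu-1/2}(I)$, then $c_0\in C^\nu(I)$.*

Part (ii) shows that the exponent in (i) is optimal. Example 5.9 shows that (O) cannot be dropped for $1<\nu<\frac32$.

**Corollary 4.4.**

*(i) Under (O), the boundary is continuous and below $1$ on $[0,T)$ if and only if $\Lambda(t,h)\to0$ as $h\downarrow0$, locally uniformly in $t$.*

*(ii) Let $c_0,c_1$ be $C^1$, with $c_1'<0$, on a relatively open subinterval of $[0,T)$. Then $b_T$ is continuous and below $1$ there, and smooth fit holds there. No ordering is required.*

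*(iii) Under (A1)–(A5) of [1], the boundary is continuous on $[0,T)$ and belongs to $C^{3/2}((0,T))$. It is the only continuous solution of (4.2) with $c_0/(c_0+c_1)\le b<1$.*

*Proof.* Under (O), we have $\rho^+\le\rho^*\le c_0/c_1<e^\ell$, so (i) follows from Theorem 4.2.

In (ii), $F_t(r)$ is locally comparable to $r$. Hence $\Lambda(t,h)\le C\sqrt{h\log(1/h)}$, and (4.5) holds. Moreover $\rho^*=\rho^+=c_0'/c_1'$, which is at most $e^\ell$ by (3.6). Theorem 4.2 applies again.

Part (iii) follows from (ii), Theorem 4.3 with $\nu=2$, and Theorem 4.1(iii). ∎

Theorem 4.1(i) is contained in Lemma 3.1. Theorem 4.2(iii) is proved in the next subsection, and the remaining statements in Section 5.

### 4.2. Properties of the Value Function

When $\ell(t)<\infty$, smooth fit at $t$ is equivalent to $v(t,\ell(t)-)=0$. As in De Angelis and Peskir [8], we study it through a probabilistic formula for the derivative. Here the criterion is stated in terms of the data rather than the unknown boundary.

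**Proposition 4.5.** *If $\ell(t)<\infty$ and (4.5) holds at $t$, then smooth fit holds at $t$. Consequently, smooth fit holds at Lebesgue-almost every time.*

*Proof.* Write $x_0=\ell(t)$ and $A=A_t$. Since $\mathbb P^0_{t,x_0}(Y_{t+r}\le x_0)\ge\frac12$, inequality (3.5) gives $w(t+r,x_0)\le2e^{x_0}A(r)$. For $y>x_0$, convexity gives $w(t+r,x_0)\ge v(t+r,y)(e^y-e^{x_0})$. Therefore
$$v(t+r,y)\,(y-x_0)\le2A(r).\tag{4.6}$$

Fix $K>0$ and a small $h>0$. Start from $x<x_0$, and let $\sigma$ be the first time $s$ at which $Y_s-x_0\ge KA(s-t)$. Applying (3.4) at $\sigma\wedge\tau^*\wedge(t+h)$ and using (4.6), we get
$$v(t,x)\le A(h)+\frac2K+c_1(t)\,\mathbb P^1_{t,x}(\sigma>t+h).$$
By (4.5), almost surely $W_r>KA(r)$ for some $r<h$. Hence the last probability tends to $0$ as $x\uparrow x_0$. Now let $K\to\infty$ and $h\downarrow0$.

The final claim follows because (4.5) holds wherever $c_1$ has a finite derivative. ∎

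**Proposition 4.6.** *Under $\mathbb P^0_{t,x}$, for $t\le s<T$,*
$$w(s,Y_s)=w(t,x)+\int_t^s\mathbf 1_{\{Y_u<\ell(u)\}}\big(e^{Y_u}\mu_1(du)-\mu_0(du)\big)+M_s,\tag{4.7}$$
*where $M$ is a continuous martingale with $M_t=0$ and $d\langle M\rangle_s=p(s,Y_s)^2\,ds$.*

The proof is in Appendix A.2. It shows that smooth fit at almost every time removes the local-time term; compare Jacka [12].

**Proposition 4.7.** *If $\rho^+(t)<e^{\ell(t)}<\infty$ and (4.5) fails at $t$, then smooth fit fails at $t$.*

*Proof.* Keep the notation $x_0$ and $A$. By Blumenthal's zero–one law, there is a constant $K>0$ such that, for small $h$,
$$\mathbb P\big(W_r\le KA(r)\text{ for all }r\le h\big)\ge\tfrac34.$$
There are also $\delta,\eta>0$ such that, for small $r$,
$$e^{x_0-\delta}A(r)-\big(c_0(t)-c_0(t+r)\big)\ge\eta A(r).$$

Suppose that smooth fit holds, and let $\varepsilon=\eta/(2K)$. By convexity and continuity of $w$, we can decrease $\delta$ and $h$ so that $p\le\varepsilon$ on $[t,t+h]\times[x_0-\delta,x_0+\delta]$. Decrease $h$ further so that $Y$, started at any $x\in(x_0-\delta/2,x_0)$, stays in this rectangle with $\mathbb P^0$-probability at least $\frac34$.

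Until $\tau^*$ or the exit from the rectangle, (4.7) gives
$$w(t+r,Y_{t+r})\ge w(t,x)+\eta A(r)+M_{t+r},\qquad\langle M\rangle_{t+r}\le\varepsilon^2r.$$
Write $-M/\varepsilon$ as a time-changed Brownian motion. Since $A$ is non-decreasing, with probability at least $\frac34$ we have $-M_{t+r}\le\varepsilon KA(r)=\eta A(r)/2$ throughout this period.

Thus, with $\mathbb P^0$-probability at least $\frac12$, the process stays in the rectangle and $\tau^*>t+h$. By (3.2) and (3.4), $v(t,x)\ge\frac12e^{-\delta}A(h)$ for all these $x$. This contradicts smooth fit. ∎

## 5. Study of the Stopping Boundary

### 5.1. Finiteness and Continuity of the Boundary

**Lemma 5.1.** *There is an absolute constant $C$ with the following property. Let $0<h\le\frac12$, $S=t+h\le T$ and $\lambda\in\mathbb R$.*

*(a) Suppose that $\rho(t,s)\le e^\lambda$ for $t<s\le S$, and that $c_0(t)-c_0(S)+w(S,\lambda)\le e^\lambda A_t(h)$. Then*
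$$\ell(t)\le\lambda+C\Lambda(t,h)+C\sqrt{h\log(1/h)}.$$

*(b) Suppose that $\ell(t)\le x<\infty$ and $w(S,\lambda)>4e^xc_1(t)\sqrt{F_t(h)}$. Then*
$$\Lambda(t,h)\le C(x-\lambda)^++C\sqrt h.$$

*Proof.* Write $A=A_t$ and $F=F_t$. Put $r_k=2^{-k}h$, $I_k=[r_{k+1},r_k]$ and $N_k=\log(1/F(r_k))$ for $k\ge0$. The interval $I_k$ has length $r_{k+1}$. Since $F$ is non-decreasing,
$$c\,\Lambda(t,h)\le\sum_{k\ge0}\sqrt{r_kN_k}\le C\,\Lambda(t,h).\tag{5.1}$$

**(a)** We may assume that $\Lambda(t,h)<\infty$. Define
$$L_k=\Big(2r_{k+1}\log\frac{2^{k+2}}{hF(r_{k+1})}\Big)^{1/2},\qquad L=\sum_{k\ge0}L_k.$$
By (5.1), $L\le C\Lambda(t,h)+C\sqrt{h\log(1/h)}$. It suffices to show that $w(t,x)=0$ for $x=\lambda+2h+L$.

Let $\tau=(\tau^*-t)\wedge h$, and let $E$ be the event that $Y_{t+r}<\lambda+h$ for some $r\le\tau$. On $E$, the $\mathbb P^0$-Brownian motion $W$ falls below $-L$ by time $\tau$. Hence, for some $k$, we have $\tau>r_{k+1}$ and $\max_{r\in I_k}(W_{r_{k+1}}-W_r)>L_k$. These two events are independent. Also $F(r_{k+1})\,\mathbb P^0(\tau>r_{k+1})\le\mathbb E^0[F(\tau)]$. Therefore
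$$\mathbb P^0(E)\le\sum_{k\ge0}\mathbb P^0(\tau>r_{k+1})\,e^{-L_k^2/(2r_{k+1})}\le\frac h2\,\mathbb E^0[F(\tau)].\tag{5.2}$$

By (3.2) and the equality case of (3.3), $w(t,x)=\mathbb E^0[Z]$, where
$$Z=c_0(t)-c_0(t+\tau)+w(S,Y_S)\mathbf 1_{\{\tau=h\}}-\int_0^\tau e^{Y_{t+r}}\,dA(r).$$
The slope bound in Lemma 3.1 gives $w(S,y)\le w(S,\lambda)+c_1(S)e^\lambda\mathbf 1_{\{y<\lambda\}}$. The hypotheses now yield
$$Z\le e^\lambda c_1(t)\ \text{ on }E,\qquad Z\le(e^\lambda-e^{\lambda+h})A(\tau)\le-he^\lambda A(\tau)\ \text{ off }E.$$
Together with (5.2), this gives
$$\frac{w(t,x)}{e^\lambda c_1(t)}\le2\,\mathbb P^0(E)-h\,\mathbb E^0[F(\tau)]\le0.$$

**(b)** By (3.6), every $N_k$ is finite. Put $N_{-1}=0$, $e_k=(N_k-N_{k-1})/2\ge0$ and $u_k=\sqrt{r_{k+1}e_k}$. Since $\sqrt{N_k}\le\sum_{j\le k}\sqrt{2e_j}$, summing (5.1) in the other order gives
$$\Lambda(t,h)\le C\sum_ku_k\le C\sum_{k:\,e_k\ge4}u_k+C\sqrt h.$$
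It therefore suffices to rule out a finite set $\mathcal K\subset\{k:e_k\ge4\}$ with $\sum_{k\in\mathcal K}u_k\ge x-\lambda$.

Given such a set, start from $(t,x)$ and use the following rule. For each $k\in\mathcal K$, test at time $t+r_k$ whether the increment of $Y$ over $t+I_k$ is at most $-u_k$. Stop at the first failed test, or at $S$ if no test fails. Call the resulting time $t+\tau$.

Let $p_k$ be the $\mathbb P^0$-probability of passing test $k$, with $p_k=1$ for $k\notin\mathcal K$, and put $P=\prod_kp_k>0$. The Gaussian bound $\mathbb P(W_1\ge z)\ge e^{-z^2}$, valid for $z\ge2$, gives $p_k\ge e^{-e_k}$. Passing is less likely under $\mathbb P^1$, so
$$\mathbb P^1(\tau\ge r_k)\le\prod_{j>k}p_j\le P\,e^{e_0+\dots+e_k}=\frac P{\sqrt{F(r_k)}}.$$
It follows that
$$\mathbb E^1[F(\tau)]\le P\sum_{k\ge0}\frac{F(r_k)-F(r_{k+1})}{\sqrt{F(r_k)}}\le2P\sqrt{F(h)}.$$

Under $\mathbb P^0$, the sum of the untested increments is independent of the tests, and is non-positive with probability at least $\frac12$. If this happens and all tests are passed, then $\tau=h$ and $Y_S\le\lambda$. Hence (3.3) gives
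$$w(t,x)\ge P\Big(\tfrac12w(S,\lambda)-2e^xc_1(t)\sqrt{F(h)}\Big)>0.$$
This contradicts $x\ge\ell(t)$. ∎

**Lemma 5.2.** *If $\ell(t)<\infty$, then $\liminf_{s\downarrow t}\ell(s)=\ell(t)$.*

*Proof.* Otherwise, by lower semicontinuity, there are $\lambda>\ell(t)$ and $S\in(t,T)$ such that $\ell\ge\lambda$ on $(t,S]$. The function $w(t,\cdot)$ is not constant on $(-\infty,\lambda)$. After decreasing $S$, the same holds for $w(S,\cdot)$. Thus $v(S,\cdot)>0$ on a subinterval of $(-\infty,\lambda)$.

For $t<s<S$ and $x<\lambda$, formula (3.4) gives
$$v(s,x)\ge\mathbb E^1_{s,x}\Big[v(S,Y_S)\,;\ \max_{s\le u\le S}Y_u<\lambda\Big].$$
The right side is positive and continuous on $[t,S)\times(-\infty,\lambda)$. Integrate over $x\in[\ell(t),(\ell(t)+\lambda)/2]$. This shows that $w(s,\ell(t))$ stays bounded away from $0$ as $s\downarrow t$, contradicting the continuity of $w$. ∎

*Proof of Theorem 4.2(i).* Suppose that $\Lambda(t_0,h)$ and $\rho^+(t_0)$ are finite. For a fixed small $h$, the hypotheses of Lemma 5.1(a) hold for all large $\lambda$, because $w\le c_0$ and $A_{t_0}(h)>0$. Hence $\ell(t_0)<\infty$.

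Conversely, suppose that $\ell(t_0)<\infty$. Then $\rho^+(t_0)<\infty$ by (3.6). For small $h$, Lemma 5.1(b) applies with $x=\ell(t_0)$ and $\lambda=x-1$, so $\Lambda(t_0,h)<\infty$. ∎

*Proof of Theorem 4.2(ii).* Suppose first that $\ell$ is continuous at $t_0$. Then $\rho^*(t_0)\le e^{\ell(t_0)}$ by (3.6). Given $\varepsilon>0$, take $x=\ell(t_0)+\varepsilon$ and $\lambda=\ell(t_0)-\varepsilon$. Since $w(t_0,\lambda)>0$, Lemma 5.1(b) applies for all $(t,h)$ near $(t_0,0)$. It gives $\Lambda(t,h)\le2C\varepsilon+C\sqrt h$, which proves (4.3).

It remains to prove (4.4) under (4.3), since lower semicontinuity then gives the converse. The inequality "$\ge$" follows from lower semicontinuity and (3.6).

For "$\le$", take $\varepsilon>0$ and a real number $\lambda>\max\{\ell(t_0),\log\rho^*(t_0)\}$. Choose an interval neighborhood $J$ of $t_0$ such that, for all $t<s$ in $J$, we have $\rho(t,s)\le e^\lambda$ and the error terms of Lemma 5.1(a), with $h=s-t$, sum to at most $\varepsilon$. By Lemma 5.2, there is $S\in J$ with $S>t_0$ and $\ell(S)<\lambda$. Then $w(S,\lambda)=0$, so Lemma 5.1(a) gives $\ell(t)\le\lambda+\varepsilon$ for every $t\in J$ with $t<S$. ∎

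**Remark 5.3.** Suppose that (O) holds, $T<\infty$, and $c_0(T),c_1(T)>0$. Then
$$b_T(T-)=\frac{c_0(T)}{c_0(T)+c_1(T)}\quad\Longleftrightarrow\quad\lim_{t\uparrow T}\Lambda(t,T-t)=0.$$
Indeed, let $\lambda_T=\log(c_0(T)/c_1(T))$ and $S=T$. Apply Lemma 5.1(a) with $\lambda=\lambda_T$, and Lemma 5.1(b) with $x=\lambda_T+\varepsilon$ and $\lambda=\lambda_T-\varepsilon$. The lower bound on $\ell$ is supplied by $\ell>\log(c_0/c_1)$.

### 5.2. The Integral Equation

*Proof of Theorem 4.1(ii).* The cases $\pi\in\{0,1\}$ are immediate. Otherwise, take expectations in (4.7) at a time $S<T$, and use (3.2) and (3.1). This gives
$$V_T(t,\pi)=\mathbb E_{t,\pi}\Big[V_T(S,\Pi_S)+\int_t^S\mathbf 1_{\{\Pi_s\ge b_T(s)\}}\,\Gamma(ds)\Big].$$
As $S\uparrow T$, we have $V_T(S,\Pi_S)\to G(T,\Pi_T)$. For finite $T$, this follows from continuity. For $T=\infty$, use $\pi c_1(\infty)\le V_T(S,\pi)\le\pi c_1(S)$ and $\Pi_\infty\in\{0,1\}$. Bounded convergence yields (4.1). ∎

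*Proof of Theorem 4.1(iii).* We follow the method of Peskir [17]. By (3.6) and continuity, $d\mu_0\le e^\ell d\mu_1$, so $b_T$ belongs to the stated class. Moreover, $\mu_1$ charges every interval. Under (O), the inequality $d\mu_0\le(c_0/c_1)\,d\mu_1$ gives the last assertion of (iii).

Let $b$ be any solution in the class. Define $\widetilde V$ by the right side of (4.1), with $b$ in place of $b_T$. Then $\widetilde V=g$ on the graph of $b$ and $\widetilde V(T,\cdot)=G(T,\cdot)$. For stopping times $\sigma\in[t,T]$, the strong Markov property gives
$$\widetilde V(t,\pi)=\mathbb E_{t,\pi}\Big[\widetilde V(\sigma,\Pi_\sigma)+\int_t^\sigma\mathbf 1_{\{\Pi_s\ge b(s)\}}\,\Gamma(ds)\Big].\tag{5.3}$$

First let $\sigma$ be the hitting time of the graph of $b$, capped at $T$. If we start above the graph, then $g\ge0$ up to $\sigma$, so $\widetilde V=g$ at $\sigma$ even when $\sigma=T$. Comparing (5.3) with (3.1) gives $\widetilde V(t,\pi)=g(t,\pi)$. If we start below the graph, (5.3) gives $\widetilde V(t,\pi)=\mathbb E[G(\sigma,\Pi_\sigma)]$. Thus $\widetilde V\le V_T$ everywhere.

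Suppose that $b(t)>b_T(t)$. Start at $(t,b(t))$, and let $\sigma$ be the hitting time of the graph of $b_T$, capped at $T$. At $\sigma$ we have $\widetilde V\le V_T=g$. Subtracting (3.1) from (5.3) gives
$$\mathbb E\int_t^\sigma\mathbf 1_{\{\Pi_s<b(s)\}}\,\Gamma(ds)\le0.$$
Before $\sigma$, however, $\Gamma(ds)\ge(1-\Pi_s)(e^{Y_s}-e^{\ell(s)})\,\mu_1(ds)$. With positive probability, $\Pi$ spends an interval of time strictly between the two graphs before $\sigma$. The expectation is therefore positive, a contradiction. Hence $b\le b_T$.

Finally, $\Gamma(ds)\ge0$ on $\{\Pi_s\ge b(s)\}$, so
$$(\widetilde V-V_T)(t,\pi)=\mathbb E_{t,\pi}\int_t^T\mathbf 1_{\{b(s)\le\Pi_s<b_T(s)\}}\,\Gamma(ds)\ge0.$$
If $b(t)<b_T(t)$, this contradicts $\widetilde V=g<V_T$ at $(t,b(t))$. ∎

### 5.3. Optimal Regularity of the Boundary

In this subsection, $I$ is as in Theorem 4.3 and $m_i=-c_i'$. By Corollary 4.4(ii), $\ell$ is finite and continuous on $I$, and smooth fit holds. Since $w$ is continuous and convex in $e^x$, the function $v$ is jointly continuous on $I\times\mathbb R$.

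**Lemma 5.4.** *Let $m_0,m_1\in C^\alpha(I)$ with $0\le\alpha\le1$.*

*(a) We have $\ell\in C^\beta(I)$ for every $\beta\in(0,1)$ with $\beta\le\alpha$.*

*(b) If (O) holds and $\alpha<\frac12$, then $\ell\in C^{\alpha+1/2}(I)$.*

The proof is in Appendix A.3. To go further, consider $q=e^{-x}U_x=c_1-v$. It solves
$$u_t+\tfrac12(u_{xx}+u_x)=0\tag{5.4}$$
in $\mathcal C$, and equals $c_1$ on the boundary. We use the following classical boundary Schauder estimate; see [16, Chapters IV–V] and, for $\beta>1$, also [15, Chapter IV] after flattening the boundary.

> **(S)** Let $\beta>\frac12$ with $2\beta\notin\mathbb N$, and let $\ell,f\in C^\beta([t_1,t_2])$. Let $D=\{t_1<t<t_2,\ x_1<x<\ell(t)\}$, where $x_1<\min\ell$. Suppose that $u\in C(\overline D)$ solves (5.4) in $D$ and $u(t,\ell(t))=f(t)$. Then $u_x$ extends continuously to the curve for $t_1<t<t_2$. For every compact interval $K\subset(t_1,t_2)$,
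> $$\|u_x(\cdot,\ell(\cdot))\|_{C^{\beta-1/2}(K)}\le C\big(\|f\|_{C^\beta}+\sup_D|u|\big),$$
> where $C$ does not depend on $u$ or $f$.

**Lemma 5.5.** *If $\ell\in C^\beta(I)$ for some $\beta\in(\frac12,1)$, then $q_x$ is continuous up to the boundary, and*
$$\tfrac12q_x(t,\ell(t))=\kappa(t):=m_1(t)-e^{-\ell(t)}m_0(t)>0.\tag{5.5}$$

The proof is in Appendix A.4.

*Proof of Theorem 4.3.* The functions $\ell$ and $b_T$ have the same local regularity. For (ii), apply (S) to $q$ with $\beta=\nu-\frac12$. The trace of $q_x$ is then in $C^{\nu-1}$. By (5.5), so is $m_0=e^\ell(m_1-\frac12q_x)$.

For (i), put $\alpha=\nu-1$. The case $\alpha<\frac12$ is Lemma 5.4(b). If $\alpha>\frac12$, Lemma 5.4(a) gives $\ell\in C^\beta$ for some $\beta>\frac12$. We now use a bootstrap of the kind used for the Stefan problem [18] and for American options [2].

*Step 1: gaining half a derivative.* Suppose that $\ell\in C^\beta$, where $\frac12<\beta\le\alpha$ and $2\beta\notin\mathbb N$. The function $q_x$ solves (5.4), and has boundary values $2\kappa\in C^\beta$. By (S), $q_{xx}$ is continuous up to the boundary and its trace is in $C^{\beta-1/2}$. Thus $v_t$ and $v_x$ are continuous up to the boundary, where $v=0$ and $v_x=-2\kappa<0$.

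Take two nearby boundary points, at times $t<t'$. Join them through the segment $[t,t']\times\{\min_{[t,t']}\ell\}$ and two vertical segments. The bounds $|v_t|\le C$ and $v_x\le-c$ show that both vertical segments have length $O(t'-t)$. Integrating the derivatives of $v$ along this path shows that $\ell$ is differentiable, with
$$\ell'=-\frac{v_t}{v_x}=\frac{q_{xx}(\cdot,\ell(\cdot))-2e^{-\ell}m_0}{4\kappa}.\tag{5.6}$$
Hence $\ell\in C^{\beta+1/2}$. Finitely many repetitions prove (i) when $2\alpha\notin\mathbb N$.

*Step 2: integer $\alpha$.* Step 1 gives $\ell\in C^{\alpha+1/4}$, so $f=2\kappa\in C^\alpha$. Work locally in a domain $D$ as in (S). Mollifying $f$ at scale $\varepsilon$ gives
$$\|f_\varepsilon\|_{C^{\alpha+1/4}}\le C\varepsilon^{-1/4},\qquad\|f-f_\varepsilon\|_{C^{\alpha-1/4}}\le C\varepsilon^{1/4}.$$
Let $u^\varepsilon$ solve (5.4) in $D$, with values $q_x+f_\varepsilon-f$ on the lateral and terminal boundary. The maximum principle gives $|u^\varepsilon-q_x|\le C\varepsilon^{1/4}$.

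Apply (S) to $u^\varepsilon$ with exponent $\alpha+\frac14$, and to $q_x-u^\varepsilon$ with exponent $\alpha-\frac14$. It follows that the derivative of order $\alpha-1$ of $q_{xx}(\cdot,\ell(\cdot))$ has increments over a time $h$ bounded by
$$C\varepsilon^{-1/4}h^{3/4}+C\varepsilon^{1/4}h^{1/4}.$$
Taking $\varepsilon=h$ shows that this trace is in $C^{\alpha-1/2}$. By (5.6), $\ell\in C^{\alpha+1/2}$. ∎

### 5.4. Examples

In the first three examples we take $c_0=c_1$, so that (O) holds.

**Example 5.6 (singular and flat deadlines).** The boundary is continuous whenever $F_t(r)\ge\exp(-Cr^{-k})$ locally uniformly, for some $k<1$. This includes singular deadlines, such as a random number in $[0,1]$ with independent, identically biased binary digits. At the edge of the criterion, suppose that
$$F_t(r)=\exp\Big(-\frac1{r\log^k(1/r)}\Big)$$
for a given $t$ and all small $r$. Then $b_T(t)<1$ if and only if $k>2$.

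**Example 5.7 (smooth data and a discontinuous boundary).** Let $c_1$ be $C^\infty$ and strictly decreasing. Suppose that $-c_1'(t)=e^{-1/(t_0-t)}$ just before $t_0$, and $-c_1'(t)=e^{-1/\sqrt{t-t_0}}$ just after $t_0$. Then $\Lambda(t_0,h)<\infty$, so $b_T(t_0)<1$. However, $\Lambda(t_0-h,h)\ge2$ for small $h$, so $b_T$ is discontinuous at $t_0$. Thus the conjecture of [1] becomes false if $c_1'$ is allowed to vanish at even one point.

**Example 5.8 (failure of smooth fit).** Suppose that $A_t(r)=r^k$ for small $r$. Then $b_T(t)<1$. By the law of the iterated logarithm, smooth fit holds at $t$ if and only if $k\ge\frac12$.

**Example 5.9 (the ordering is needed for $1<\nu<3/2$).** Take $T=1$, $c_1(t)=2-t$, $c_0(1)=1$ and $m_0=e^\eta$. We construct $\eta$ backwards in time.

Put $t_k=\frac14+2^{-k-1}$ for $k\ge0$, and let $\eta=0$ on $[t_0,1]$. The values of $\eta$ on $[t_k,1]$ determine $\ell(t_k)$, which is finite and at least $\eta(t_k)$. Extend $\eta$ linearly to $[t_{k+1},t_k]$ so that $\eta(t_{k+1})=\ell(t_k)$. Lemma 5.1(a), with $\lambda=\ell(t_k)$, gives
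$$0\le\ell(t_{k+1})-\eta(t_{k+1})\le C\sqrt{(k+1)2^{-k}}.$$
Hence $\eta$ has a limit at $\frac14$. Extended by a constant to $[0,\frac14]$, it is Hölder continuous of every order below $\frac12$. So $c_0\in C^\nu$ for every $\nu<\frac32$.

By continuity, $\ell(\frac14)=\eta(\frac14)$, that is, $\kappa(\frac14)=0$. Lemma 5.5 now shows that $\ell$ is not $C^\beta$ near $\frac14$ for any $\beta>\frac12$.

## 6. Concluding Remarks and Future Research

For ordered hazards, the law of the good reward's deadline alone decides whether the boundary is continuous and whether smooth fit holds. Continuity fails when this law has too little mass on short intervals. Smooth fit fails when it has too much. The following questions are not settled here.

1. Theorem 4.3 omits $\nu\in\{\frac32,\frac52,\dots\}$. At these exponents we obtain $b_T\in C^\beta$ for every $\beta<\nu-\frac12$, assuming (O) when $\nu=\frac32$. We expect a Zygmund class at the endpoint.
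2. Without (O), we have no necessary and sufficient condition for smooth fit at times where $\rho^+=e^\ell$.
3. Uniqueness for (4.2) is proved only among continuous functions. It would be interesting to extend it to the discontinuous boundaries identified by Theorem 4.2.

## Appendix A. Proofs of Technical Results

### A.1. Proof of Lemma 3.1

Regard a rule $(\tau,d)$ as a functional of the observed increments. Its payoff is $\pi\,\mathbb E^1[c_1(\tau)d]-(1-\pi)\,\mathbb E^0[c_0(\tau)d]$, and neither expectation depends on $\pi$. Hence $V_T$ is Lipschitz in $\pi$, uniformly in $t$, and
$$w(t,x)=\sup_{(\tau,d)}\Big\{\mathbb E^0[c_0(t)-c_0(\tau)d]-e^x\,\mathbb E^1[c_1(t)-c_1(\tau)d]\Big\}.\tag{A.1}$$
This gives convexity in $e^x$ and the bounds on $w$ and its slopes.

To compare starting times $t$ and $t'$, use the same waiting time in both problems, truncated at the horizon. The expected gain changes by at most $2\omega(|t-t'|)+C\sqrt{|t-t'|}$, where $\omega$ is a common modulus of continuity of $c_0,c_1$. Thus $V_T$ is continuous.

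The gain process is bounded and continuous on $[t,T]$, including when $T=\infty$. By the general theory [13, Appendix D], $V_T(s,\Pi_s)$ is a supermartingale. The first entry time into $\{V_T=G\}$ is optimal, and the process stopped at that time is a martingale.

For $t<S<T$ and $0<\pi<1$, we have $V_T(t,\pi)\ge\mathbb E[G(S,\Pi_S)]>0$. So the stopping set before $T$ is $\{w=0\}$, and $w>c_0-e^xc_1$. Monotonicity and continuity of $w$ give the rest of (a). Optional sampling and (3.2) give (b).

On a rectangle in $\mathcal C$, the martingale property identifies $U$ with the solution of the Dirichlet problem for $\partial_t+\frac12(\partial_{xx}-\partial_x)$. Hence $U$ is smooth there.

At a point of $\mathcal C$, the optimal rule $(\tau^*,d^*)$ defines a supporting line in (A.1). Therefore $v(t,x)=\mathbb E^1[c_1(t)-c_1(\tau^*)d^*]$. This also holds in the stopping set, where $\tau^*=t$ and $d^*=1$. The strong Markov property gives (3.4). Finally, convexity gives $e^xv(t,x)\le w(t,-\infty)-w(t,x)\le c_0(t)$. ∎

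### A.2. Proof of Proposition 4.6

Let $\psi_\varepsilon$ be smooth and convex, equal to $0$ on $(-\infty,\varepsilon]$, and of slope $1$ on $[2\varepsilon,\infty)$. On the open set $\mathcal C$, we have $w=U-e^xc_1+c_0$, where $U$ is smooth and the $c_i$ are continuous with finite variation. Since $\psi_\varepsilon(w)$ vanishes near the complement of $\mathcal C$, Itô's formula applies after localization:
$$d\psi_\varepsilon(w(u,Y_u))=\psi_\varepsilon'(w)\big(e^{Y_u}\mu_1(du)-\mu_0(du)\big)-\psi_\varepsilon'(w)\,p\,dW_{u-t}+\tfrac12\psi_\varepsilon''(w)\,p^2\,du.$$
As $\varepsilon\downarrow0$, we have $\psi_\varepsilon'(w)\to\mathbf 1_{\mathcal C}$. Since $p$ is bounded, the integrals of the first two terms converge to those in (4.7).

For the last term, let $\varphi_u$ be the density of $Y_u$. Because $p=-w_x$, we have $\int\psi_\varepsilon''(w(u,y))\,p(u,y)\,dy\le1$. Consequently,
$$\mathbb E^0\big[\psi_\varepsilon''(w(u,Y_u))\,p(u,Y_u)^2\big]\le\sup_{y:\ 0<w(u,y)\le2\varepsilon}p(u,y)\varphi_u(y)\le\frac{c_0(t)}{\sqrt{u-t}}.$$
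The supremum tends to $0$ if $\ell(u)<\infty$ and smooth fit holds at $u$. It also tends to $0$ if $\ell(u)=\infty$, since the relevant values of $y$ then escape to infinity. By Proposition 4.5, this covers almost every $u$. Dominated convergence shows that the integral of the last term tends to $0$ in $L^1$. ∎

### A.3. Proof of Lemma 5.4

Fix $t_0\in I$ and $0<H\le\frac14$ with $J=[t_0-H,t_0+4H]\subset I$. Constants may depend on $J$. We consider starting points with
$$t_0-H\le t\le t_0+3H,\qquad\log\frac{c_0(t)}{c_1(t)}\le x<\ell(t),$$
and write $\tau=(\tau^*-t)\wedge H$.

*Step 1: the mean waiting time.* We claim that
$$\mathbb P^1(\tau>r)\le C\,\mathbb P^0(\tau>r),\qquad c\,v(t,x)\le\mathbb E^i[\tau]\le C\,v(t,x),\quad i=0,1.\tag{A.2}$$
The first inequality follows from (3.2), because $Y-x$ is bounded above before $t+\tau$.

Next, $\big|\mathbb E^0\int_0^\tau W_r\,dr\big|=|\mathbb E^0[\tau W_\tau]|\le\sqrt H\,\mathbb E^0[\tau]$, by Cauchy–Schwarz and Wald's identity. Using $e^z\ge1+z$, we obtain
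$$\mathbb E^1[\tau]=\mathbb E^0\int_0^\tau e^{W_r-r/2}\,dr\ge\Big(1-\sqrt H-\frac H4\Big)\mathbb E^0[\tau]\ge\frac14\,\mathbb E^0[\tau].$$
Finally, apply (3.4) at $t+\tau$. The quantity $A_t(\tau)$ is comparable to $\tau$, and $v(t+\tau,Y_{t+\tau})\le C\mathbf 1_{\{\tau=H\}}$. This proves (A.2).

*Step 2: the tail of the waiting time under (O).* Put $y_*=\frac12\big(\ell+\log(c_0/c_1)\big)$ and
$$\mathcal R=\{(s,y):s\in J,\ y_*(s)\le y<\ell(s)\}.$$
By (O) and compactness, $e^ym_1-m_0\ge\varepsilon>0$ on $\mathcal R$. Also $p\ge p_*>0$ on the lower edge of $\mathcal R$.

Start in $\mathcal R$, and write $p_0=p(t,x)$. For $p_0<\lambda<p_*$, let $\sigma$ be the elapsed time until $p(s,Y_s)$ first equals $\lambda$, and let $\zeta=\tau\wedge\sigma$. The process stays in $\mathcal R$ before $t+\zeta$. By (3.4) and (3.2),
$$\mathbb E^0[p(t+\zeta',Y_{t+\zeta'})]\le p_0\ \text{ for stopping times }\zeta'\le\tau,\qquad\mathbb P^0(\sigma\le\tau)\le p_0/\lambda.\tag{A.3}$$

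We first show that
$$w\le Kp^2\quad\text{on }\mathcal R\cap\{s\le t_0+3H\}\tag{A.4}$$
for some constant $K$. Since $w$ is bounded, only small $p_0$ needs attention. Take $\lambda=4p_0$. Before $t+\zeta$, the process $w(s,Y_s)$ has drift at least $\varepsilon$ and volatility at most $4p_0$, by (4.7). Hence $\exp(-\varepsilon w/(8p_0^2))$ is a supermartingale up to that time.

If $w(t,x)\ge16p_0^2/\varepsilon$, the probability that $w$ reaches $0$ by time $t+\zeta$ is therefore at most $e^{-2}<\frac14$. Together with (A.3), this gives $\mathbb P^0(\tau=H)\ge\frac12$. For small $p_0$, that contradicts (A.2). So (A.4) holds.

Now let $t\le t_0+H$, $0<r<H$ and $\lambda=p_*\sqrt r$. If $p_0<\lambda$, then (4.7), (A.4) and (A.3) give
$$\varepsilon\,\mathbb E^0[\zeta\wedge r]\le\mathbb E^0\big[w(t+\zeta\wedge r,Y_{t+\zeta\wedge r})\big]\le K\lambda p_0.$$
Thus $\mathbb P^0(\tau>r)\le p_0/\lambda+K\lambda p_0/(\varepsilon r)$. This bound is trivial if $p_0\ge\lambda$. With (A.2), we conclude that
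$$\mathbb P^i(\tau>r)\le\frac{C\,v(t,x)}{\sqrt r},\qquad i=0,1.\tag{A.5}$$

*Step 3: a time modulus for $w$.* Let $Q_r$ be the transition semigroup of $Y$ under $\mathbb P^0$, and put $S=t_0+4H$. By (4.7),
$$w(s,\cdot)=Q_{S-s}w(S,\cdot)+\int_s^SQ_{u-s}\chi(u,\cdot)\,du,\qquad\chi=\mathbf 1_{\mathcal C}\,(m_0-e^xm_1).$$
The function $\chi$ is bounded on $J\times\mathbb R$. On bounded functions, $\|Q_{r+h}-Q_r\|\le C\min\{1,h/r\}$ for $r$ in a bounded interval. Hence, for every $\beta<1$,
$$|w(s,y)-w(s',y)|\le C_\beta|s-s'|^\beta,\qquad s,s'\in[t_0-H,t_0+3H],\ y\in\mathbb R.\tag{A.6}$$

*Step 4: comparison.* Let $t,t'\in[t_0-H,t_0+H]$ and $h=|t-t'|$. In case (b), put $\beta=\alpha+\frac12$. For $0\le r\le H$,
$$\big|\mu_i([t',t'+r])-\mu_i([t,t+r])\big|\le C\phi(r),\qquad\phi(r)=\min\{h^\alpha r,\ hr^\alpha\}.$$

Take $x<\ell(t)$ close to $\ell(t)$, and let $0<\delta\le1$. Use the waiting time $\tau$, as a functional of the increments, from the starting point $(t',x-\delta)$. Subtract the equality (3.3) at $(t,x)$ from the inequality (3.3) at $(t',x-\delta)$. Since $w\ge0$ is non-increasing in $x$, estimate (A.6) gives
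$$w(t',x-\delta)-w(t,x)\ge c\delta\,\mathbb E^1[\tau]-C\sum_{i=0}^1\mathbb E^i[\phi(\tau)]-Ch^\beta\,\mathbb P^0(\tau=H).$$

In case (a), (A.2) gives $\mathbb E^i[\phi(\tau)]\le Ch^\alpha v(t,x)$. In case (b), (A.5) gives
$$\mathbb E^i[\phi(\tau)]\le Cv(t,x)\Big(h^\alpha\int_0^h\frac{dr}{\sqrt r}+\alpha h\int_h^\infty r^{\alpha-3/2}\,dr\Big)\le Ch^{\alpha+1/2}v(t,x).$$
In both cases, using (A.2) once more,
$$w(t',x-\delta)\ge w(t,x)+(c\delta-Ch^\beta)\,v(t,x).$$
For small $h$, choose $\delta=Ch^\beta/c$. Then $w(t',x-\delta)>0$. Letting $x\uparrow\ell(t)$ yields $\ell(t')\ge\ell(t)-Ch^\beta/c$. Interchanging $t$ and $t'$ completes the proof. ∎

### A.4. Proof of Lemma 5.5

By (S), $q_x=-v_x$ is continuous up to the boundary. Thus $w(t,x)\le C(\ell(t)-x)^2$ near the boundary. The equation for $U$ gives
$$w_t=-\tfrac12e^xq_x+e^xm_1-m_0,$$
so $w_t$ is also continuous up to the boundary.

For a sufficiently large constant $K$ and small $h$, the segment $[t,t+h]\times\{\ell(t)-Kh^\beta\}$ lies in $\mathcal C$. On it, $w=O(h^{2\beta})=o(h)$. The mean value theorem shows that the boundary value of $w_t$ at $(t,\ell(t))$ is $0$. This is the identity in (5.5).

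Positivity is a form of Hopf's lemma, which we prove directly. Let $\delta=\ell(t)-x>0$ be small. Choose $K$ so that $\ell(t+r)-r/2\ge\ell(t)-Kr^\beta$ for small $r$. Under $\mathbb P^1_{t,x}$, let $\sigma$ be the first time that $W_r=\delta-Kr^\beta$, capped at a small constant $H$. Then $t+\sigma\le\tau^*$, and
$$\mathbb P^1(\sigma>r)\le\mathbb P^1\Big(\max_{u\le r}W_u<\delta\Big)\le\frac\delta{\sqrt r}.$$
Because $\beta>\frac12$, we can choose $H$, independently of $\delta$, so that $K\,\mathbb E^1[\sigma^\beta]\le\delta/2$. Wald's identities and Cauchy–Schwarz now give
$$\frac\delta2\le\mathbb E^1[\delta-K\sigma^\beta-W_\sigma]\le\mathbb E^1\big[(\delta+|W_\sigma|)\mathbf 1_{\{\sigma=H\}}\big]\le\Big(\frac\delta H+\frac1{\sqrt H}\Big)\mathbb E^1[\sigma].$$
By (3.4), $v(t,x)\ge c\,\mathbb E^1[\sigma]\ge c\delta$. Hence $q_x(t,\ell(t))>0$. ∎

## References

[1] S. Campbell, G. Gaitsgori, R. Groenewald and I. Karatzas. Grab it before it's gone: testing uncertain rewards under a stochastic deadline. arXiv:2503.06856.

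[2] E. Bayraktar and H. Xing. Analysis of the optimal exercise boundary of American options for jump diffusions. *SIAM J. Math. Anal.* **41** (2009).

[3] S. Campbell and K. K. Engelund. When should one stop the most exciting game? Sequential inference for win-martingales. arXiv:2608.12291.

[4] X. Chen, J. Chadam and D. Saunders. Higher-order regularity of the free boundary in the inverse first-passage problem. arXiv:2112.10918.

[5] X. Chen, L. Cheng, J. Chadam and D. Saunders. Existence and uniqueness of solutions to the inverse boundary crossing problem for diffusions. *Ann. Appl. Probab.* **21** (2011).

[6] T. De Angelis. A note on the continuity of free-boundaries in finite-horizon optimal stopping problems for one-dimensional diffusions. *SIAM J. Control Optim.* **53** (2015).

[7] T. De Angelis and D. Lamberton. A probabilistic approach to continuous differentiability of optimal stopping boundaries. arXiv:2405.16636.

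[8] T. De Angelis and G. Peskir. Global $C^1$ regularity of the value function in optimal stopping problems. *Ann. Appl. Probab.* **30** (2020).

[9] T. De Angelis and G. Stabile. On Lipschitz continuous optimal stopping boundaries. *SIAM J. Control Optim.* **57** (2019).

[10] E. Ekström and Y. Wang. Stopping problems with an unknown state. *J. Appl. Probab.* **61** (2024).

[11] P. V. Gapeev and G. Peskir. The Wiener sequential testing problem with finite horizon. *Stoch. Stoch. Rep.* **76** (2004).

[12] S. D. Jacka. Local times, optimal stopping and semimartingales. *Ann. Probab.* **21** (1993).

[13] I. Karatzas and S. E. Shreve. *Methods of Mathematical Finance.* Springer, 1998.

[14] T. Kukuljan. Higher order parabolic boundary Harnack inequality in $C^1$ and $C^{k,\alpha}$ domains. arXiv:2104.14955.

[15] O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva. *Linear and Quasi-linear Equations of Parabolic Type.* American Mathematical Society, 1968.

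[16] G. M. Lieberman. *Second Order Parabolic Differential Equations.* World Scientific, 1996.

[17] G. Peskir. On the American option problem. *Math. Finance* **15** (2005).

[18] D. G. Schaeffer. A new proof of the infinite differentiability of the free boundary in the Stefan problem. *J. Differential Equations* **20** (1976).

[19] A. N. Shiryaev. Two problems of sequential analysis. *Cybernetics* **3** (1967).

[20] C. Torres-Latorre. Parabolic boundary Harnack inequalities with right-hand side. arXiv:2307.06487.
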